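\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mathtools,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\pp{\boldsymbol{\phi}}
\DeclareMathOperator\sech{sech}
\DeclareMathOperator\sgn{sgn}

\title[Soliton dynamics for 1D NLKG by one virial estimate]
{Soliton dynamics for the 1D NLKG equation with symmetry: a proof by one virial estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kowalczyk, Martel and Mu\~noz on the equation
$\partial_t^2\phi-\partial_x^2\phi+\phi-|\phi|^{2\alpha}\phi=0$ with $\alpha>1$:
an even solution that remains near the soliton in the energy space converges to it locally in space.

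The proof combines a single virial estimate with Plancherel's identity in time, which reduces the linear analysis to an elementary fact about an ordinary differential equation.
It needs no spectral decomposition of the solution, no Darboux transformation and no dispersive estimate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
This note concerns real solutions of the focusing Klein-Gordon equation on the line
\begin{equation}\label{nlkg}
\partial_t^2\phi-\partial_x^2\phi+\phi-f(\phi)=0,\qquad f(\phi)=|\phi|^{2\alpha}\phi .
\end{equation}
A solution is called \emph{global} if
$\pp=(\phi,\partial_t\phi)\in\mathcal C([0,\infty),H^1\times L^2)$.
The equation has the static solution, or \emph{soliton},
\[
Q(x)=(\alpha+1)^{\frac1{2\alpha}}\sech^{\frac1\alpha}(\alpha x),\qquad Q''-Q+f(Q)=0,
\]
and linearization at $Q$ produces the operator
\[
L=-\partial_x^2+1-V,\qquad V=f'(Q)=(2\alpha+1)(\alpha+1)\sech^2(\alpha x).
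\]
Since $L$ has a negative eigenvalue, $Q$ is unstable, and convergence to $Q$ can only hold conditionally.
Our aim is a simpler proof of the main theorem of~\cite{KMM}.

\begin{theorem}[Kowalczyk, Martel and Mu\~noz]\label{th:1}
For each $\alpha>1$, there is $\delta>0$ with the following property.
Let $\pp$ be a global even solution of~\eqref{nlkg} such that
\begin{equation}\label{stab}
\|\pp(t)-(Q,0)\|_{H^1(\RR)\times L^2(\RR)}<\delta\quad\mbox{for all $t\geq0$.}
\end{equation}
Then, on every bounded interval $I$,
\[
\lim_{t\to+\infty}\|\pp(t)-(Q,0)\|_{H^1(I)\times L^2(I)}=0
\quad\mbox{and}\quad
\int_0^\infty\|\pp(t)-(Q,0)\|_{H^1(I)\times L^2(I)}^2\,dt<\infty .
\]
\end{theorem}

The boundedness of $I$ is implicit in~\cite{KMM}: convergence on the whole line would force $\pp$ to have exactly the energy of $Q$.
It is also shown in~\cite[Theorem~2]{KMM} that the initial data of such solutions are described by a Lipschitz graph of codimension one.
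That complement is neither used nor reproved here.

\subsection{Related results and comments on the proof}
For $\alpha>2$, Krieger, Nakanishi and Schlag~\cite{KNS} obtained scattering to $Q$ on a center-stable manifold by means of Strichartz estimates.
The range $\alpha>1$ was reached in~\cite{KMM} by the following scheme.
After the stable and unstable modes are split off, a first virial estimate bounds the gradient of the remainder by a local norm.
The remainder is then truncated, transformed by two Darboux factorizations from~\cite{CGNT}, and regularized.
A second virial estimate, at another scale, applies to the new unknown, and a coercivity argument inverts the transformation.
This scheme has since been extended to lower powers~\cite{LL,CMMS} and to moving kinks~\cite{KMMV,CLY}.

The work closest in strategy to this note is that of Cuccagna and Maeda~\cite{CM} on the nonlinear Schr\"odinger equation.
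They keep the first virial estimate and replace the second one by smoothing estimates.
Their argument uses the projection on the continuous spectrum, weighted decay of the linear group, bounds on Jost functions, and the commutator with a spatial cutoff.

Our point is that much less than a smoothing estimate is needed.
Put $u=\phi-Q$ and $w=e^{-|x|/A}u$. Up to bounded terms, the virial argument gives
\[
\iint(\partial_xw)^2\,dx\,dt\leq C_1\iint e^{-|x|/2}w^2\,dx\,dt,
\]
with $C_1$ independent of $A$.
It is then enough to bound the integral on the right by a \emph{small multiple} of the one on the left.
After a Fourier transform in time, this is an inequality for $L-\tau^2$, $\tau\in\RR$, which holds for large $A$ by compactness.
As $\tau^2\geq0$, the negative eigenvalue is never met, and $u$ does not have to be decomposed.

Several ingredients are borrowed.
The virial functional, the unknown $w$ and Lemma~\ref{le:quartic} come from~\cite{KMM}, where a smoothed weight is used.
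The passage from integrability in time to convergence is that of~\cite{KMM17,KMM}.
Turning a resolvent bound into a space-time bound by Plancherel's identity goes back to Kato~\cite{Kato}; we use the version with a time cutoff and an observation term, familiar in control theory~\cite{BZ,Mi}.
Proving a resolvent bound by contradiction is classical, as in Agmon~\cite{Ag}.
What we add is the inequality of Lemma~\ref{le:res} and its coupling with the virial estimate.
Everything that is used is proved below.

\subsection{Resonances and internal modes}
When $\alpha>1$, the operator $L$ has no even eigenfunction with eigenvalue in $[0,1)$ and no resonance at $1$; see~\cite[Section~3]{CGNT}.
Lemma~\ref{le:ode} restates this known fact in the form that we need, and we prove it by Sturm comparison.
It is the only step that fails for $\alpha=1$, where $1-\frac32\sech^2x$ is an even resonance.
For that case, we refer to~\cite{LS,PP}.

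\section{Preliminaries}

\subsection{Equation of the perturbation}
Let $\pp$ be a global even solution satisfying~\eqref{stab} with $\delta\leq1$, and let $u=\phi-Q$. For all $t\geq0$,
\begin{equation}\label{small}
\|u\|_{H^1}\leq\delta,\qquad\|\partial_tu\|_{L^2}\leq\delta,\qquad\|u\|_{L^\infty}\leq\delta .
\end{equation}
We write the equation of $u$ in two ways:
\begin{align}
\partial_t^2u-\partial_x^2u+u&=f(u)+G, & G&=f(Q+u)-f(Q)-f(u),\label{eq:G}\\
\partial_t^2u+Lu&=N, & N&=f(Q+u)-f(Q)-f'(Q)u.\label{eq:N}
\end{align}
Throughout, the constants $C$, $C_1$, $C_2$ and those implied by $\lesssim$ depend only on $\alpha$.
Since $f\in\mathcal C^2$, $Q\lesssim e^{-|x|}$ and $G=\int_0^Q\int_0^uf''(r+s)\,dr\,ds$, we have
\begin{equation}\label{GN}
|G|\lesssim e^{-|x|}|u|,\qquad|N|\lesssim u^2 .
\end{equation}

We shall differentiate in time three quadratic functionals of $(u,\partial_tu)$.
To justify this, mollify~\eqref{eq:G} in $x$, regarding $f(u)+G\in\mathcal C([0,\infty),L^2)$ as a given source.
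The resulting identities involve only $u$, $\partial_xu$, $\partial_tu$ and the source, so their time-integrated forms pass to the limit.

\subsection{Notation for the virial argument}
For $A\geq8$, let
\[
\rho(x)=e^{-|x|/2},\qquad\zeta_A(x)=e^{-|x|/A},\qquad\varphi_A(x)=\int_0^x\zeta_A^2,\qquad w=\zeta_Au .
\]
Then $|\varphi_A|\leq\min(|x|,A/2)$, $\zeta_A^{-2}\leq e^{|x|/4}$ and
\begin{equation}\label{wx}
\zeta_A\partial_xu=\partial_xw+A^{-1}\sgn(x)\,w .
\end{equation}
The proof compares the two quantities
\[
\mathcal X(T)=\int_0^T\!\!\int(\partial_xw)^2\,dx\,dt,\qquad
\mathcal Y(T)=\int_0^T\!\!\int\rho\,w^2\,dx\,dt,
\]
which are finite for every $T>0$.
One inequality, a variant of~\cite[Claim~1]{KMM}, handles the nonlinear terms that are not localized.

\begin{lemma}\label{le:quartic}
For all $t\geq0$, we have
$\int\zeta_A^2u^4\leq4A^2\delta^2\int(\partial_xw)^2$.
\end{lemma}
\begin{proof}
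Let $J=\int_0^\infty\zeta_A^2u^4=\int_0^\infty e^{2x/A}w^4$.
Integrating by parts and using $e^{x/A}|w|=|u|\leq\delta$,
\[
\frac2AJ=-w^4(t,0)-4\int_0^\infty e^{2x/A}w^3\partial_xw
\leq4\delta J^{\frac12}\left(\int_0^\infty(\partial_xw)^2\right)^{\frac12}.
\]
The result follows since $w$ is even.
\end{proof}

\section{Virial argument in $u$}
Define
\[
\mathcal I=\int(\Lambda u)\,\partial_tu,\qquad\Lambda u=\varphi_A\partial_xu+\frac12\varphi_A'u .
\]

\begin{proposition}\label{pr:virial}
There is $C_1>0$ such that, whenever $A\geq8$ and $A\delta\leq\frac14$,
\begin{equation}\label{virial}
\mathcal X(T)\leq C_1\mathcal Y(T)+4A\delta^2\quad\mbox{for all $T>0$.}
\end{equation}
\end{proposition}

\begin{proof}
The operator $\Lambda$ is antisymmetric, so~\eqref{eq:G} gives
\[
\dot{\mathcal I}=\int(\Lambda u)\,\partial_x^2u+\int(\Lambda u)f(u)+\int(\Lambda u)\,G .
\]
For the first term, we integrate by parts and use $\varphi_A'=\zeta_A^2$ and~\eqref{wx}:
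\begin{align*}
\int(\Lambda u)\,\partial_x^2u
&=-\int\left[\zeta_A^2(\partial_xu)^2+\zeta_A\zeta_A'u\,\partial_xu\right]
=-\int(\zeta_A\partial_xu)\,\partial_xw\\
&=-\int(\partial_xw)^2+\frac1Aw^2(t,0).
\end{align*}
For the second term, integration by parts, $|u|\leq1$ and Lemma~\ref{le:quartic} yield
\[
\int(\Lambda u)f(u)=\frac{\alpha}{2\alpha+2}\int\zeta_A^2|u|^{2\alpha+2}
\leq\int\zeta_A^2u^4\leq\frac14\int(\partial_xw)^2 .
\]
For the third term, \eqref{GN} and~\eqref{wx} imply the pointwise bound
\[
|(\Lambda u)\,G|\lesssim(1+|x|)e^{-|x|}\zeta_A^{-2}\left(|\partial_xw|+|w|\right)|w|
\lesssim\rho\left(|\partial_xw|+|w|\right)|w| .
\]
The integral of the right-hand side also controls
$w^2(t,0)=-\int_0^\infty\partial_x(\rho w^2)$. Hence, for some $C_1>0$,
\[
\dot{\mathcal I}\leq-\frac34\int(\partial_xw)^2+C\int\rho\left(|\partial_xw|+|w|\right)|w|
\leq-\frac12\int(\partial_xw)^2+\frac{C_1}2\int\rho\,w^2 .
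\]
Since $|\mathcal I|\leq A\delta^2$ by~\eqref{small}, integration over $[0,T]$ gives~\eqref{virial}.
\end{proof}

\section{Fourier argument in time}
We now prove an inequality in the opposite direction, with an arbitrarily large constant in front of $\mathcal Y$.

\begin{proposition}\label{pr:obs}
There is $C_2>0$ such that for every $M>0$ one can choose $A\geq8$, depending only on $M$ and $\alpha$, for which
\begin{equation}\label{obs}
M\mathcal Y(T)\leq(1+C_2A^3\delta^2)\,\mathcal X(T)+(C_2A+2M)\,\delta^2
\quad\mbox{for all $T>2$.}
\end{equation}
\end{proposition}

\subsection{The stationary problem}
The obstruction to~\eqref{obs} would be a solution $e^{i\tau t}v(x)$ of the linearized equation with $v$ even and $v'\in L^2$. There is none.

\begin{lemma}\label{le:ode}
Let $\lambda\geq0$, and let $v$ be a real even solution of $Lv=\lambda v$ on $\RR$ with $v'\in L^2$. Then $v=0$.
\end{lemma}

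\begin{proof}
Suppose that $v\neq0$. As $v'(0)=0$, we may assume $v(0)=1$.
We work on $[0,\infty)$, where $|v(x)|\leq1+\|v'\|_{L^2}\sqrt x$.

\smallskip
\emph{Case $\lambda=1+k^2$ with $k>0$.}
The function $E=(v')^2+k^2v^2$ satisfies $E'=-2Vvv'\geq-k^{-1}VE$.
Since $V$ is integrable, $E\geq c$ for some $c>0$. Thus
\[
(vv')'=(v')^2-(k^2+V)v^2\leq2(v')^2-c .
\]
It follows that $(v^2)'\to-\infty$, which is absurd.

\smallskip
\emph{Case $0\leq\lambda\leq1$.}
From $LQ'=0$, we get $(vQ''-v'Q')'=\lambda vQ'$.
If $v$ were positive, the function $vQ''-v'Q'$, which is in $L^2$, would stay below $Q''(0)<0$.
So $v$ has a first zero $x_1>0$, and $v'(x_1)<0$.

Next, we compare $v$ with the increasing function $R=1-\frac32\sech^2(\alpha x)$, which solves $R''=-6\alpha^2\sech^2(\alpha x)R$.
The Wronskian $W=Rv'-R'v$ satisfies $W(0)=0$ and
\[
W'=qRv,\qquad q=1-\lambda+(4\alpha+1)(\alpha-1)\sech^2(\alpha x)>0 .
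\]
In particular, $R(x_1)v'(x_1)=W(x_1)=\int_0^{x_1}qRv$.
If $R(x_1)\leq0$, the left-hand side is nonnegative and the integral is negative.
Therefore $0<R<1$ on $[x_1,\infty)$, and $W(x_1)<0$.
To the right of $x_1$, and as long as $v$ is negative, $W$ decreases, so that $(v/R)'=W/R^2\leq W(x_1)$ and
\[
v(x)\leq W(x_1)\,(x-x_1)\,R(x).
\]
Hence $v$ does not vanish again, and this bound holds for all $x>x_1$.
Since $R\to1$, it contradicts $v=O(\sqrt x)$.
\end{proof}

Compactness turns this into an estimate that is uniform in $\lambda$.

\begin{lemma}\label{le:res}
For every $M>0$, there is $A\geq8$ such that for all $\lambda\geq0$ and all even $v\in H^2(\RR,\mathbb C)$,
\begin{equation}\label{res}
M\int\rho\,|\zeta_Av|^2\leq\int|(\zeta_Av)'|^2+A\int\zeta_A^2\,|(L-\lambda)v|^2 .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat real $v$.
If the statement fails for some $M$, then for each integer $n\geq8$ there are $\lambda_n\geq0$ and an even $v_n\in H^2$ such that, with $w_n=\zeta_nv_n$,
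\[
\int\rho\,w_n^2=1,\qquad\int(w_n')^2+n\int\zeta_n^2\,|(L-\lambda_n)v_n|^2\leq M .
\]
Then $|w_n(x)-w_n(y)|\leq\sqrt{M|x-y|}$ and $\min_{[0,1]}|w_n|\leq2$, so that $|w_n(x)|\leq2+\sqrt{M(1+|x|)}$.
By Ascoli's theorem, a subsequence of $(w_n)$ converges locally uniformly to an even function $v$ with $v'\in L^2$.
By dominated convergence, $\int\rho\,v^2=1$.

Since $\zeta_n\to1$ locally uniformly, we also have $v_n\to v$ and $(L-\lambda_n)v_n\to0$ in $L^2_{\rm loc}$.
Thus $\lambda_nv_n\to Lv$ in the sense of distributions.
Pairing with a test function $\theta$ such that $\int v\theta\neq0$ shows that $\lambda_n$ has a finite limit $\lambda\geq0$.
Then $Lv=\lambda v$, so $v$ is smooth, and Lemma~\ref{le:ode} gives $v=0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:obs}}
Let $A$ be given by Lemma~\ref{le:res}.
Choose $\chi\in\mathcal C_c^\infty((0,T))$ with $0\leq\chi\leq1$, $\chi=1$ on $[1,T-1]$ and $|\chi'|+|\chi''|\lesssim1$.
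By~\eqref{eq:N}, the function $U=\chi(t)u$, extended by zero to all $t\in\RR$, solves
\[
\partial_t^2U+LU=g,\qquad g=\chi N+2\chi'\partial_tu+\chi''u .
\]
Both $U$ and $g$ are continuous and compactly supported in time, with values in $H^1$ and $L^2$ respectively.
Their Fourier transforms in $t$ satisfy
\[
(L-\tau^2)\widehat U(\tau)=\widehat g(\tau)\quad\mbox{for all $\tau\in\RR$.}
\]
In particular, $\widehat U(\tau)$ is an even function in $H^2$.
We apply~\eqref{res} with $v=\widehat U(\tau)$ and $\lambda=\tau^2$, and integrate in $\tau$. By Plancherel's identity,
\[
M\iint\chi^2\rho\,w^2\leq\iint\chi^2(\partial_xw)^2+A\iint\zeta_A^2\,g^2 .
\]
On $[0,T]$, the functions $1-\chi^2$, $\chi'$ and $\chi''$ vanish outside two intervals of length one.
So \eqref{small}, \eqref{GN} and Lemma~\ref{le:quartic} give
\[
\mathcal Y(T)\leq\iint\chi^2\rho\,w^2+2\delta^2,\qquad
\iint\zeta_A^2\,g^2\lesssim\int_0^T\!\!\int\zeta_A^2u^4+\delta^2\lesssim A^2\delta^2\mathcal X(T)+\delta^2 .
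\]
These three estimates prove~\eqref{obs}.\qed

\section{Proof of Theorem~\ref{th:1}}
Take $M=4C_1$ and let $A$ be given by Proposition~\ref{pr:obs}. Both now depend only on $\alpha$.
Fix $\delta>0$ such that $A\delta\leq\frac14$ and $C_2A^3\delta^2\leq1$.
By~\eqref{obs} and~\eqref{virial}, for all $T>2$,
\[
4C_1\mathcal Y(T)\leq2\mathcal X(T)+C\delta^2\leq2C_1\mathcal Y(T)+C\delta^2 .
\]
Hence $\mathcal Y(T)\lesssim\delta^2$, and then $\mathcal X(T)\lesssim\delta^2$, uniformly in $T$.
Using~\eqref{wx} and $\rho\leq\zeta_A^2$, we obtain
\begin{equation}\label{integral}
\int_0^\infty\!\!\int\rho^2\left[(\partial_xu)^2+u^2\right]dx\,dt\lesssim\delta^2 .
\end{equation}

It remains to include $\partial_tu$ and to pass to the limit. Following~\cite{KMM17,KMM}, let
\[
\mathcal K=\int\rho^2u\,\partial_tu,\qquad
\mathcal G=\int\rho^2\left[(\partial_tu)^2+(\partial_xu)^2+u^2\right].
\]
With $h=f(u)+G$, equation~\eqref{eq:G} gives
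\begin{align*}
\dot{\mathcal K}&=\int\rho^2\left[(\partial_tu)^2-(\partial_xu)^2-u^2+uh\right]-\int(\rho^2)'u\,\partial_xu,\\
\dot{\mathcal G}&=2\int\rho^2h\,\partial_tu-2\int(\rho^2)'\partial_xu\,\partial_tu .
\end{align*}
Since $|h|\lesssim|u|$ and $|(\rho^2)'|\leq\rho^2$, we deduce
\[
\mathcal G\leq\dot{\mathcal K}+C\int\rho^2\left[(\partial_xu)^2+u^2\right],\qquad
|\dot{\mathcal G}|\lesssim\mathcal G .
\]
The first inequality, together with $|\mathcal K|\leq\delta^2$ and~\eqref{integral}, shows that $\int_0^\infty\mathcal G\,dt\lesssim\delta^2$.
By the second one, $\dot{\mathcal G}$ is integrable as well, and so $\mathcal G(t)\to0$ as $t\to+\infty$.
As $\rho$ is bounded below on any bounded interval, both assertions of Theorem~\ref{th:1} follow.\qed

\end{document}
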